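\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\Exp}{Exp}
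\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{On the integrability of jet algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The jet algebroids $J^kA$ of an integrable Lie algebroid $A$ are again integrable. We show that the converse is false, and we give a necessary and sufficient condition for the integrability of $J^kA$, valid for all $A$ and all $k\ge 1$. The condition involves only the $k$-jets of smooth sections of the monodromy groups of $A$, along regular orbits of dimension at least three. In particular, $J^1A$ is integrable whenever the orbits of $A$ have dimension at most two. We also exhibit compact Poisson manifolds that become integrable after any prescribed number of prolongations, and not before.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Lie's third theorem does not hold for Lie algebroids. The first counterexamples were found by Almeida and Molino \cite{alm:sui}, and Weinstein \cite{wei:sym} observed the same phenomenon for Poisson manifolds. A complete explanation was given by Crainic and Fernandes \cite{cra:int}. They associate to a Lie algebroid $A\Ra M$ a family of \emph{monodromy groups}
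\[ N(A)=\bigsqcup_{x\in M}N_x(A)\subset A,\]
produced by the 2-spheres in the orbits. Call a subset of a vector bundle \emph{uniformly discrete} if it contains no sequence of nonzero vectors converging to a point of the zero section. The Crainic--Fernandes theorem says that $A$ is integrable if and only if $N(A)$ is uniformly discrete.

When $A$ is not integrable, one may still look for an \emph{integrable lift}, that is, an integrable Lie algebroid over $M$ having $A$ as a quotient. A lift provides a Lie groupoid with the same orbits as $A$. Androulidakis and Antonini \cite{and:int} constructed lifts of transitive Lie algebroids with abelian isotropy, by adding new directions which separate the periods. For a general Lie algebroid there are canonical candidates, namely the \emph{jet algebroids}
\[ \cdots\to J^2A\to J^1A\to A.\]
These carry the adjoint representation \cite{cra:sec}, and they are a basic tool for the integration of multiplicative structures \cite{cra:mul}. If $G\rra M$ integrates $A$, then the jet groupoid $J^kG$ integrates $J^kA$. We are not aware of any earlier result in the opposite direction. The Crainic--Fernandes theorem does apply to $J^kA$, but it leaves the problem of determining $N(J^kA)$ near the zero section, over singular as well as regular orbits.

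In this article, we decide the integrability of $J^kA$ in terms of $A$ alone. Let $M^\circ\subset M$ be the open set on which the rank of the anchor is locally constant and at least $3$. A smooth local section of $A$ with values in $N(A)$ will be called a \emph{period section}. Put
\begin{equation}\label{eq:Nk}
N^k(A)=\{j^k_x\sigma\mid x\in M^\circ,\ \sigma\mbox{ a period section near $x$}\}\subset J^kA.
\end{equation}
\medskip

\noindent{\bf Theorem A.}
\emph{Let $A\Ra M$ be a Lie algebroid, and let $k\ge 1$. Then $J^kA$ is integrable if and only if $N^k(A)$ is uniformly discrete in $J^kA$.}
\medskip

The limit point of a sequence in $N^k(A)$ may lie over any point of $M$, but no monodromy group outside $M^\circ$ has to be computed. The theorem shows that prolongation removes obstructions in two ways. First, a period section may be small at a point without its derivatives being small. Second, a sphere in an orbit $\Ob$ can only give a small element of $N(J^kA)$ if the pullback of $T\Ob$ to this sphere is trivial. In a surface, such spheres are null-homotopic. This has the following consequence, which involves no hypothesis on the isotropy Lie algebras or on the singularities of the anchor.
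\medskip

\noindent{\bf Theorem B.}
\emph{If all orbits of $A$ have dimension at most two, then $J^1A$ is integrable. In particular, $J^1T^*M$ is integrable for every Poisson manifold $M$ of rank at most two.}
\medskip

For orbits of higher dimension, the order of the jets matters.
\medskip

\noindent{\bf Theorem C.}
\emph{For each $k\ge 1$, there is a real-analytic Poisson structure on $M=\CP^2\times S^1$ such that $J^lT^*M$ is integrable exactly for $l\ge k$.}
\medskip

More generally, consider a family of compact simply connected symplectic manifolds, parametrized by a compact connected manifold. Its total space is a Poisson manifold, which is never integrable unless the symplectic class is constant. We shall see that for a generic family, a prolongation of explicitly bounded order is integrable. We do not solve the problem of integrable lifts in general: there are Lie algebroids, such as those of Almeida and Molino, for which no $J^kA$ is integrable.

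Section \ref{sec:mon} collects the facts from \cite{cra:int} that we need. Theorem A is proved in Section \ref{sec:main}, by passing from small elements of $N(J^kA)$ to period sections and back. Theorems B and C are deduced in Section \ref{sec:special}, together with further examples. Two statements about spheres in the leaves of a foliation are postponed to Appendix \ref{app:A}.

\bigskip
{\bf Notation and conventions.}
Manifolds are smooth, Hausdorff and second countable, except that the space of arrows of a Lie groupoid may be non-Hausdorff. We write $\an\colon A\to TM$ for the anchor, $\g_x=\ker(\an_x)$ for the isotropy Lie algebra, and $G(\g_x)$ for the simply connected Lie group integrating it. Brackets are defined by right-invariant vector fields, which are tangent to the source fibers. We put $J^0A=A$ and $I=[0,1]$, with coordinates $(s,t)$ on $I^2$.

\section{Monodromy}\label{sec:mon}
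Our reference for this section is \cite{cra:int}. All paths and homotopies are taken to be smooth.

\subsection{Paths and homotopies}\label{subsec:paths}
An \emph{$A$-path} is a Lie algebroid morphism $TI\to A$. Consider a bundle map $h\colon TI^2\to A$, with base map $\gamma$, such that $\an\circ h=T\gamma$. Write
\[ h(\p_t)=\xi_{s,t}(\gamma(s,t)),\qquad h(\p_s)=\eta_{s,t}(\gamma(s,t))\]
for smooth families of local sections $\xi_{s,t},\eta_{s,t}$. Then $h$ is a Lie algebroid morphism if and only if the Maurer--Cartan equation
\begin{equation}\label{eq:MC}
\p_s\xi-\p_t\eta=[\xi,\eta]
\end{equation}
holds at the points $\gamma(s,t)$. This is an ordinary differential equation for $h(\p_s)$. Hence a morphism is determined by $h(\p_t)$ together with $h(\p_s)|_{t=0}$.

A morphism with $h(\p_s)=0$ for $t=0,1$ is called an \emph{$A$-homotopy} between its restrictions to $s=0$ and $s=1$. An $A$-path is \emph{null-homotopic} if it is homotopic to a zero path. For any morphism $h$, the $A$-path obtained by going once around $\p I^2$ is null-homotopic.

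Morphisms can be produced as follows \cite[Proposition 1.3]{cra:int}. Let $\xi_{s,t}$ be a family of sections with support in a fixed compact set. Then \eqref{eq:MC} has a unique solution $\eta_{s,t}$ on all of $M$ with $\eta_{s,0}=0$. The diffeomorphisms $\phi_{s,t}$ given by the flow of $t\mapsto\an(\xi_{s,t})$, with $\phi_{s,0}=\id$, satisfy
\begin{equation}\label{eq:flow}
\p_t\phi_{s,t}=\an(\xi_{s,t})\circ\phi_{s,t},\qquad
\p_s\phi_{s,t}=\an(\eta_{s,t})\circ\phi_{s,t}.
\end{equation}
Thus $\xi,\eta$ define, for every $y\in M$, a morphism $TI^2\to A$ with base map $\phi_{s,t}(y)$.

\subsection{The integrability criterion}\label{subsec:crit}
Let $\Ob$ be the orbit through $x$, and let $\gamma\colon I^2\to \Ob$ map the boundary to $x$. Choose a splitting $\lambda\colon T\Ob\to A|_\Ob$ of the anchor. There is a unique morphism $h$ over $\gamma$ with
\begin{equation}\label{eq:lift}
h(\p_s)=\lambda(\p_s\gamma),\qquad h(\p_t)|_{s=0}=0,
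\end{equation}
found by solving \eqref{eq:MC} as a linear differential equation for $h(\p_t)$. It is an $A$-homotopy from the zero path to a path in $\g_x$. The latter integrates to a path in $G(\g_x)$ starting at the group unit, and we denote the end point by $\p[\gamma]$. Any other $A$-homotopy starting at the zero path, with base map in the class $[\gamma]$, gives the same element. One obtains a homomorphism
\[ \p\colon \pi_2(\Ob,x)\to G(\g_x),\]
with image in the center. A path in $\g_x$ is null-homotopic as an $A$-path if and only if it integrates to an element of this image \cite[Section 3]{cra:int}.

The monodromy group $N_x(A)$ consists of all $v$ in the center of $\g_x$ such that the constant path $v$ is null-homotopic. Since $G(\g_x)$ is simply connected, its exponential map is injective on the center of $\g_x$.

\begin{theorem}[{Crainic--Fernandes \cite[Theorem 4.1]{cra:int}}]\label{th:CF}
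A Lie algebroid $A$ is integrable if and only if $N(A)\subset A$ is uniformly discrete.
\end{theorem}

We shall use twice the following elementary fact about a matrix $\rho$:
\begin{equation}\label{eq:small}
e^\rho=1,\ \ \|\rho\|<2\pi\ \ \Rightarrow\ \ \rho=0.
\end{equation}
Indeed, such a matrix is diagonalizable over $\mathbb{C}$, with eigenvalues in $2\pi i\Z$.

\begin{lemma}\label{lem:central}
The zero section of $A$ has a neighborhood with the following property: if $v\in\g_x$ lies in this neighborhood, and the constant path $v$ is null-homotopic, then $v\in N_x(A)$.
\end{lemma}
\begin{proof}
The element $\exp(v)$ is central, so $e^{\ad_v}=1$ on $\g_x$. The structure functions of $A$ give a locally uniform bound $\|\ad_v\|\le C|v|$. Now apply \eqref{eq:small}.
\end{proof}

\subsection{Jet algebroids}
The Lie algebroid structure of $J^kA$ is characterized by
\[ \an(j^k\xi)=\an(\xi),\qquad [j^k\xi,j^k\eta]=j^k[\xi,\eta].\]
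It has the same orbits as $A$. A single $A$-homotopy does not determine a $J^kA$-homotopy, but a family of them may do so.

\begin{lemma}\label{lem:prolong}
Let $h_y\colon TI^2\to A$ be a smooth family of morphisms, parametrized by the points $y$ of a neighborhood of $x\in M$, with base maps $p\mapsto H_p(y)$. Suppose that each $H_p$ is a local diffeomorphism at $x$. Then
\[ \wh{h}(w)=j^k_{H_p(x)}\big(z\mapsto h_{H_p^{-1}(z)}(w)\big),\qquad w\in T_pI^2,\]
defines a Lie algebroid morphism $\wh{h}\colon TI^2\to J^kA$.
\end{lemma}
\begin{proof}
The claim is local in $p$. The map $(p,y)\mapsto (p,H_p(y))$ is a local diffeomorphism, so there are unique smooth families of local sections with
\[ \xi_p(H_p(y))=h_y(\p_t),\qquad \eta_p(H_p(y))=h_y(\p_s).\]
Since all $h_y$ are morphisms, \eqref{eq:MC} holds on an open set. Hence it also holds for $j^k\xi$ and $j^k\eta$, which represent $\wh{h}$.
\end{proof}

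\section{Integration of jet algebroids}\label{sec:main}
Throughout this section, $k\ge 1$.

\begin{definition}
A \emph{period section} is a smooth section $\sigma$ of $A$ over an open set $V\subset M$, such that $\sigma(y)\in N_y(A)$ for all $y\in V$.
\end{definition}

We stress that the spheres producing $\sigma(y)$ are not required to depend continuously on $y$.

\subsection{A local exponential map}\label{subsec:exp}
Fix $x_0\in M$, a convex coordinate neighborhood $U$ of $x_0$, and a frame of $A|_U$. By \cite[Corollary 5.1]{cra:int}, $A|_U$ integrates to a \emph{local} Lie groupoid $G$, with source and target maps $\sz,\tz$. A section $\xi$ defines a right-invariant vector field $\xi^R$, which is $\tz$-related to $\an(\xi)$. Right translation defines Lie algebroid morphisms
\[ \theta\colon T\big(\sz^{-1}(y)\big)\to A.\]
Hence, paths in a source fiber that are homotopic with fixed end points give homotopic $A$-paths.

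For $u\in A_y$, let $\bar{u}$ be the section through $u$ with constant coefficients. Let $\Exp(u)$ be the image of the unit $y$ under the time-one flow of $\bar{u}^R$. For small $\epsilon>0$, this is a diffeomorphism from
\[ \W=\{u\in A_y\mid\ |y-x_0|<\epsilon,\ |u|<\epsilon\}\]
onto an open subset of $G$, and $\sz\circ\Exp$ is the bundle projection. Shrinking $U$ and then $\epsilon$, we may assume that $\W$ lies in the neighborhood of Lemma \ref{lem:central}, and that the vector fields $\an(\bar{u})$ for $u\in\W$ have Lipschitz constant at most $1/2$. We then have the following form of the period bounding argument in \cite[Section 4]{cra:int}:
\begin{equation}\label{eq:closed}
u\in\W\cap A_y,\ \ \tz(\Exp u)=y\ \ \Rightarrow\ \ u\in\g_y.
\end{equation}
To see this, let $c\colon I\to U$ be the closed integral curve of $\an(\bar{u})$ through $y$, and put $m=\max|\dot c|$. Then $|\dot c(t)-\dot c(t')|\le m/2$. Since $\dot c$ has mean value zero, averaging over $t'$ gives $m\le m/2$.

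For $v\in J^k_xA$ with $x\in U$, let $\tau_v$ be the section with $j^k_x\tau_v=v$ whose coefficients are polynomials of degree at most $k$. For $v$ near $0_{x_0}$ and $y$ near $x_0$, define $e_v(y)\in \W\cap A_y$ by the condition that the time-one flow of $\tau_v^R$ takes $y$ to $\Exp(e_v(y))$. Put
\[ E(v)=j^k_x\,e_v.\]
The map $E$ is smooth and fiber preserving, and it fixes the zero section. Its fiber derivative along the zero section is the identity, because $e_{rv}=r\tau_v+O(r^2)$. Consequently,
\begin{equation}\label{eq:E}
0\neq v_i\to 0_{x_0}\ \ \Rightarrow\ \ 0\neq E(v_i)\to 0_{x_0}\quad (i\gg 0).
\end{equation}

\subsection{From the monodromy of $J^kA$ to period sections}

\begin{proposition}\label{prop:down}
Let $v\in N_x(J^kA)$ be nonzero, and sufficiently close to $0_{x_0}$. Then:
\begin{enumerate}
\item[(a)] The orbit $\Ob$ through $x$ has dimension at least three.
\item[(b)] There is a period section $\sigma$ near $x$ with $j^k_x\sigma=E(v)$.
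\end{enumerate}
\end{proposition}
\begin{proof}
Let $\wh{h}\colon TI^2\to J^kA$ be a homotopy from the zero path at $s=0$ to the constant path $v$ at $s=1$, and let $\gamma$ be its base map. Let $\tau$ be the product of $\tau_v$ with a fixed cut-off function, compactly supported in $U$ and equal to $1$ near $x_0$. Note that $\an(\tau)$ vanishes at $x$.

1) {\it The homotopy $\wh{h}$ is the jet of a family of morphisms into $A$.}
Using a partition of unity, choose linear maps $L_{s,t}\colon J^k_{\gamma(s,t)}A\to\Gamma(A)$ that are right inverse to the $k$-jet at $\gamma(s,t)$, depend smoothly on $(s,t)$, and take values in sections supported in a fixed compact set. The family
\[ \xi_{s,t}=s\tau+L_{s,t}\big(\wh{h}(\p_t)-s\,j^k_{\gamma(s,t)}\tau\big)\]
satisfies
\[ \xi_{0,t}=0,\qquad \xi_{1,t}=\tau,\qquad j^k_{\gamma(s,t)}\xi_{s,t}=\wh{h}(\p_t).\]
Let $\eta_{s,t}$ and $\phi_{s,t}$ be as in Section \ref{subsec:paths}, and let $h_y$ be the resulting morphisms. We have $\gamma(s,t)=\phi_{s,t}(x)$, by uniqueness of integral curves. The sections $j^k\xi,\ j^k\eta$ solve \eqref{eq:MC} in $J^kA$, and so define a morphism over $\gamma$. It has the same $\p_t$-component as $\wh{h}$, and its $\p_s$-component vanishes at $t=0$. It is therefore equal to $\wh{h}$. Writing $\zeta_s=\eta_{s,1}$, we conclude that
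\begin{equation}\label{eq:zeta}
j^k_x\zeta_s=0\quad\mbox{for all $s\in I$.}
\end{equation}
By \eqref{eq:flow}, we have $\phi_{0,t}=\phi_{s,0}=\id$, while $\phi_{1,t}$ is the flow of $\an(\tau)$ and $\phi_{s,1}$ is the flow of $\an(\zeta_s)$.

2) {\it The pullback of $T\Ob$ to the sphere $I^2/\p I^2$ is trivial.}
The diffeomorphisms $\phi_{s,t}$ preserve $\Ob$. Their tangent maps at $x$ thus trivialize $\gamma^*T\Ob$ over $I^2$, and it suffices to show that $T_x\phi_{s,t}$ is the identity on $\p I^2$. This is clear for $s=0$ and for $t=0$. For $t=1$ it follows from \eqref{eq:zeta}, since $k\ge 1$. For $s=1$ we have $T_x\phi_{1,t}=e^{t\rho}$, where $\rho$ is the linearization of $\an(\tau)$ at $x$. Evaluation at the corner $(1,1)$ gives $e^\rho=1$. The norm of $\rho$ tends to zero as $v\to 0_{x_0}$, so $\rho=0$ by \eqref{eq:small}.

3) {\it The orbit has dimension at least three.}
Suppose $\dim\Ob\le 2$. Then $\pi_2(\Ob)=0$, unless the universal cover of $\Ob$ is $S^2$. In that case, a sphere whose lift has degree $n$ pulls $T\Ob$ back to a bundle with Euler number $2n$. By Step 2, we get $[\gamma]=0$ in all cases. Hence $\exp(v)=\p[\gamma]=1$ in the simply connected group of the isotropy algebra of $J^kA$. Since $v$ is central, this forces $v=0$, a contradiction. We have proved (a).

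4) {\it Construction of $\sigma$.}
The point $g_0=\Exp(e_v(x))$ has $\tz(g_0)=x$. The coefficients of $\zeta_s^R$ in a right-invariant frame are the pullbacks under $\tz$ of the coefficients of $\zeta_s$. By \eqref{eq:zeta}, the $k$-jet of $\zeta_s^R$ at $g_0$ is zero. Hence the flow $\Psi_s$ of this time-dependent vector field is defined near $g_0$ for all $s\in I$, and has the same $k$-jet at $g_0$ as the identity map. For $y$ near $x$, define $\sigma(y)\in\W\cap A_y$ by
\[ \Exp(\sigma(y))=\Psi_1^{-1}\big(\Exp(e_v(y))\big).\]
Then $\sigma$ is smooth, and $j^k_x\sigma=j^k_xe_v=E(v)$. The map $\Psi_1$ and the time-one flow of $\tau^R$ both cover $\phi_{1,1}$ under $\tz$. Thus $\tz(\Exp\sigma(y))=y$, and \eqref{eq:closed} gives $\sigma(y)\in\g_y$.

5) {\it $\sigma$ is a period section.}
Consider the path in $\sz^{-1}(y)$ that follows the flow of $\tau^R$ from $y$ to $\Exp(e_v(y))$, and then follows $\Psi_s$ backwards to $\Exp(\sigma(y))$. Its image under $\theta$ is the $A$-path $t\mapsto\tau(\phi_{1,t}(y))$, followed by the reverse of $s\mapsto\zeta_s(\phi_{s,1}(y))$. These are two sides of the square $h_y$, and the other two sides are zero. So this $A$-path is null-homotopic.

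On the other hand, for $y$ near $x$ our path lies in the contractible set $\Exp(\W\cap A_y)$. It is thus homotopic, with fixed end points, to $t\mapsto\Exp(t\sigma(y))$. Since $\sigma(y)\in\g_y$, the image of the latter path under $\theta$ is the constant path $\sigma(y)$. Lemma \ref{lem:central} now gives $\sigma(y)\in N_y(A)$, proving (b).
\end{proof}

\begin{remark}
The domain of $\sigma$ depends on the homotopy $\wh{h}$, over which we have no control. The smallness conditions on $v$ depend only on the choices made in Section \ref{subsec:exp}.
\end{remark}

\subsection{From period sections to the monodromy of $J^kA$}
Let $M_d$ be the set of points near which the anchor has constant rank $d$. It is open, and it is a union of orbits, since the flows of the vector fields $\an(\xi)$ preserve the rank. The orbits define a regular foliation $\F$ of $M_d$, and $M^\circ=\bigcup_{d\ge 3}M_d$.

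Over $M_d$, the isotropy algebras form a smooth bundle of Lie algebras $\g$. By the theorem of Douady and Lazard \cite{dou:esp}, the groups $G(\g_y)$ are the fibers of a Lie groupoid $G(\g)\to M_d$ integrating $\g$. (It may be non-Hausdorff.)

By a \emph{family of spheres} over an open set $V\subset M_d$, we mean a smooth map
\[ H\colon I^2\times V\to M_d,\qquad (p,y)\mapsto H_p(y),\]
which is tangent to $\F$ in the $I^2$-directions, and satisfies $H_p=\id$ for $p$ near $\p I^2$. We write $[H(y)]$ for the resulting class in $\pi_2$ of the leaf through $y$. Fix a splitting $T\F\to A|_{M_d}$ of the anchor. The lifts \eqref{eq:lift} then depend smoothly on $y$, so $y\mapsto\p[H(y)]$ is a smooth section of $G(\g)$.

\begin{proposition}\label{prop:up}
Let $\sigma$ be a period section over an open set $V\subset M_d$, where $d\ge 3$. For all $x$ in a dense subset of $V$, the constant path $2j^k_x\sigma$ is null-homotopic in $J^kA$.
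\end{proposition}
\begin{proof}
Since $V$ may be replaced by any nonempty open subset, it is enough to find one such point.

1) {\it On some open set, $\sigma$ comes from a family of spheres.}
By Lemma \ref{lem:countable}, there are countably many families of spheres $H^i$, over open sets $V_i$, that together represent all based homotopy classes of spheres in the leaves. Thus $V$ is the union of the sets
\[ C_i=\{y\in V\cap V_i\mid \p[H^i(y)]=\exp\sigma(y)\}.\]
The diagonal of a possibly non-Hausdorff manifold is locally closed, so each $C_i$ is locally closed. A locally closed set with empty interior is nowhere dense. By Baire's theorem, some $C_i$ has an interior point $x$.

2) {\it The doubled family can be prolonged.}
Let $H$ be the concatenation of $H^i$ with itself. Then
\begin{equation}\label{eq:double}
\p[H(y)]=\exp(2\sigma(y))
\end{equation}
for $y$ near $x$. Since $\pi_1(\mathrm{SO}(d))=\Z/2$ for $d\ge 3$, the pullback of $T\F$ to the sphere $H(x)$ is trivial. By Lemma \ref{lem:frame}, we may deform $H$, keeping \eqref{eq:double}, so that every $H_p$ is a local diffeomorphism at $x$.

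Let $h_y$ be the lift \eqref{eq:lift} of $H(y)$. It is an $A$-homotopy from the zero path to a path $u_t(y)\in\g_y$. Lemma \ref{lem:prolong} gives a morphism $\wh{h}\colon TI^2\to J^kA$. Since $H_p=\id$ on the boundary, $\wh{h}$ is a $J^kA$-homotopy from the zero path to $t\mapsto j^k_xu_t$.

3) {\it The path $j^k_xu_t$ is homotopic to the constant path $2j^k_x\sigma$.}
Both paths lie in $J^k_x\g$, which is a subalgebra of the isotropy algebra of $J^kA$. The $k$-jets at $x$ of local sections of $G(\g)$ form a Lie group with Lie algebra $J^k_x\g$. This group is an iterated affine bundle over $G(\g_x)$, and hence is simply connected.

Let $g_t(y)\in G(\g_y)$ be the path integrating $u_t(y)$. Then $j^k_xg_t$ integrates $j^k_xu_t$. By \eqref{eq:double} we have $g_1=\exp(2\sigma)$ near $x$, and therefore
\[ j^k_xg_1=\exp(2j^k_x\sigma).\]
Our two paths thus integrate to paths with the same end points in a simply connected group, which proves the claim.
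\end{proof}

\subsection{The criterion}
We can now prove Theorem A.

\begin{theorem}[Integrability of jet algebroids]\label{th:main}
For $k\ge 1$, the Lie algebroid $J^kA$ is integrable if and only if the set $N^k(A)$ from \eqref{eq:Nk} is uniformly discrete in $J^kA$.
\end{theorem}
\begin{proof}
Suppose that $J^kA$ is not integrable. By Theorem \ref{th:CF}, there are nonzero elements $v_i\in N_{x_i}(J^kA)$ converging to some $0_{x_0}$. For large $i$, Proposition \ref{prop:down} and \eqref{eq:E} give period sections $\sigma_i$ with
\[ 0\neq j^k_{x_i}\sigma_i\to 0_{x_0},\]
and the anchor has rank at least $3$ at $x_i$. The rank is lower semicontinuous, and it is locally constant on a dense open set. Hence $x_i$ lies in the closure of $M^\circ$. Replacing each $x_i$ with a sufficiently close point of $M^\circ$, we see that $N^k(A)$ is not uniformly discrete.

Conversely, suppose that $0\neq j^k_{x_i}\sigma_i\to 0_{x_0}$, for period sections $\sigma_i$ and points $x_i\in M^\circ$. After moving each $x_i$ slightly, we may assume by Proposition \ref{prop:up} that the constant paths $2j^k_{x_i}\sigma_i$ are null-homotopic. Lemma \ref{lem:central}, applied to $J^kA$, shows that they lie in $N(J^kA)$ for large $i$. By Theorem \ref{th:CF}, $J^kA$ is not integrable.
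\end{proof}

\section{Special cases and applications}\label{sec:special}

\subsection{Orbits of small dimension}
Theorem B is the case $M^\circ=\emptyset$ of the following result.

\begin{corollary}\label{cor:dense}
Suppose that $N_x(A)=0$ for all $x$ in a dense subset of $M^\circ$. Then $J^1A$ is integrable. In particular, the orbits of $A$ are the orbits of a Lie groupoid.
\end{corollary}
\begin{proof}
All period sections over $M^\circ$ vanish by continuity, so $N^1(A)$ lies in the zero section. A source-connected integration of $J^1A$ has the same orbits as $A$.
\end{proof}

The bound on the dimension in Theorem B cannot be improved.

\begin{example}
Let $\omega$ be a closed 2-form on a connected manifold $M$, and let $A=TM\oplus\R$ be the corresponding central extension \cite{alm:sui}. Each $N_x(A)\subset\R$ is the group of spherical periods of $\omega$. This group is countable, so period sections are locally constant. If $\dim M\ge 3$, Theorem \ref{th:main} shows that $J^kA$ is integrable if and only if $A$ is. For instance, let $M$ be the connected sum of two copies of $S^2\times S^1$, and let $\omega$ have periods $1$ and $\sqrt{2}$ on the two spheres. Then no $J^kA$ is integrable.
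\end{example}

\subsection{Families of symplectic manifolds}\label{subsec:families}
Let $S$ be a compact simply connected manifold of dimension at least $4$, and let $B$ be a compact connected manifold of dimension $q\ge 1$. A smooth family of symplectic forms $\omega_b$ on $S$, for $b\in B$, defines a Poisson structure on $M=S\times B$. Along a regular leaf, the monodromy groups of a Poisson manifold consist of the transverse variations of the symplectic areas of spheres \cite[Section 5]{cra:poi}. In our case, they are the values of the 1-forms in the finitely generated group
\[ \Lambda=\{\dd f_\alpha\mid\alpha\in\pi_2(S)\}\subset\Omega^1(B),\qquad f_\alpha(b)=\int_\alpha\omega_b.\]
Let $\Lambda_\R\subset\Omega^1(B)$ be its real span.

\begin{lemma}\label{lem:families}
For $k\ge 0$, the Lie algebroid $J^kT^*M$ is integrable if and only if $\{j^k_b\mu\mid b\in B,\ \mu\in\Lambda\}$ is uniformly discrete in $J^kT^*B$. This condition holds if $\Lambda$ is discrete in $\Lambda_\R$ and the maps $j^k_b\colon\Lambda_\R\to J^k_bT^*B$ are injective for all $b$.
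\end{lemma}
\begin{proof}
For $k=0$, the first claim is Theorem \ref{th:CF}. Let $k\ge 1$. The pullback of any $\mu\in\Lambda$ is a period section. Conversely, since $\Lambda$ is countable, Baire's theorem shows that any period section agrees with such a pullback near each point of a dense subset of its domain. So the first claim follows from Theorem \ref{th:main}. Under the hypotheses of the second claim, compactness of $B$ gives $|j^k_b\mu|\ge c|\mu|$ for some $c>0$, and $|\mu|$ is bounded away from zero on $\Lambda\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $S=\CP^2$ with its Fubini--Study form $\omega_{FS}$, and let
\[ \omega_b=(2+\sin^{k+1}b)\,\omega_{FS},\qquad b\in\R/2\pi\Z.\]
The group $\Lambda$ is generated by a nonzero multiple of $\mu=\sin^kb\,\cos b\ \dd b$. All zeros of $\mu$ have order at most $k$. For $l\ge k$, the jet $j^l\mu$ is thus nowhere zero, and $J^lT^*M$ is integrable. For $l<k$, it has an isolated zero at $b=0$, and $J^lT^*M$ is not integrable.
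\end{proof}

\begin{proposition}
Let $M=S\times B$ be as above, and let $r$ be the second Betti number of $S$.
\begin{enumerate}
\item[(a)] $T^*M$ is integrable if and only if the class $[\omega_b]$ is independent of $b$.
\item[(b)] Suppose that $B$ and the map $b\mapsto[\omega_b]$ are real-analytic. Then $J^kT^*M$ is integrable for some $k$ if and only if $\Lambda$ is discrete in $\Lambda_\R$.
\item[(c)] If $\binom{q+k+1}{q}>r+q$, then $J^kT^*M$ is integrable for a $C^\infty$-open and dense set of families $\omega_b$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By the Hurewicz theorem, $[\omega_b]$ is constant if and only if $\Lambda=0$. Suppose $\dd f_\alpha\neq 0$. Its zero set is nonempty, since $B$ is compact, and has a boundary point, since $B$ is connected. Uniform discreteness fails at such a point.

(b) If $\Lambda$ is not discrete, choose nonzero $\mu_i\in\Lambda$ converging to $0$, and points $b_i$ with $\mu_i(b_i)\neq 0$. A subsequence of $j^k_{b_i}\mu_i$ violates uniform discreteness, whatever the value of $k$. Suppose now that $\Lambda$ is discrete. For fixed $b$, the kernels of $j^k_b$ on the finite-dimensional space $\Lambda_\R$ decrease with $k$, and their intersection is zero by analyticity. Hence $j^k_b$ is injective for large $k$. This is an open condition on $b$, so one value of $k$ works on all of $B$.

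(c) A basis of $H_2(S,\Z)$ modulo torsion gives functions $f_1,\ldots,f_r$ whose differentials generate $\Lambda$. Every small perturbation of $(f_1,\ldots,f_r)$ can be realized, by adding to $\omega_b$ a $b$-dependent combination of closed 2-forms. The partial derivatives of the $f_j$ of orders $1,\ldots,k+1$ form an $r\times m$ matrix, where $m=\binom{q+k+1}{q}-1\ge r+q$. The matrices of rank less than $r$ form a closed set, stratified by submanifolds of codimension at least $m-r+1>q$. By Thom's jet transversality theorem, this set is avoided by an open and dense set of families. For these families, the forms $\dd f_j$ are a basis of $\Lambda_\R$ and all maps $j^k_b$ are injective. Now apply Lemma \ref{lem:families}.
\end{proof}

\begin{example}
Let $f$ be a positive function on $S^1$, such that $\dd f$ has an isolated zero of infinite order. For the forms $f(b)\,\omega_{FS}$ on $\CP^2$, no prolongation of $T^*M$ is integrable. For the same family on $\CP^1$, the first prolongation is integrable, by Theorem B. The area functions in the two cases are identical.
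\end{example}

\subsection{Rescaled Lie--Poisson structures}
We next give examples with singular leaves, and of arbitrarily large rank. They generalize the rescalings of $\mathfrak{su}(2)^*$ discussed in \cite{cra:poi}. Let $K$ be a compact semisimple Lie group, with Lie algebra $\mathfrak{k}\neq 0$. Let $\pi_0$ be the linear Poisson structure on $\mathfrak{k}^*$, and put $f(x)=1+|x|^2$ for an invariant inner product.

\begin{proposition}
The cotangent algebroid $A$ of the Poisson structure $f\pi_0$ on $\mathfrak{k}^*$ is not integrable, but $J^1A$ is integrable.
\end{proposition}
\begin{proof}
Let $T$ be a maximal torus, with Lie algebra $\tf$. The regular leaves are copies of $K/T$, parametrized by the open Weyl chamber in $\tf^*$, and $\pi_2(K/T)$ is the coroot lattice $Q\subset\tf$. Up to a constant factor, the area of the class $\alpha\in Q$ is the invariant function $F_\alpha$ on the regular set whose restriction to the chamber is $\alpha/f$. As in Lemma \ref{lem:families}, it suffices to consider the period sections $\dd F_\alpha$.

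If $\alpha$ is strictly dominant, then $\alpha/f$ has an isolated critical point in the open chamber, namely the unit vector dual to $\alpha$. Hence $N(A)$ is not uniformly discrete.

Now let $\alpha\in\tf$ be arbitrary, and suppose that the first and second derivatives of $\alpha/f$ vanish at some $x\in\tf^*$. Put $c=\alpha(x)/f(x)$. Then the 2-jet of $\alpha-cf$ at $x$ is zero. Taking the Hessian gives $c=0$, and then $\alpha=0$. By linearity in $\alpha$, the norm of these derivatives is bounded below by a positive multiple of $|\alpha|$ on each compact subset of $\tf^*$. Using $K$-invariance, we find that $|j^1_x\,\dd F_\alpha|$ is bounded away from zero, for $\alpha\in Q\setminus\{0\}$ and regular $x$ in any bounded set. Theorem \ref{th:main} applies.
\end{proof}

\begin{remark}
Let $M$ be a Poisson manifold such that $J^kT^*M$ is integrable. The projection $J^kT^*M\to T^*M$ is a Lie algebroid morphism, and hence is an infinitesimally multiplicative closed 2-form. By \cite[Theorem 2.5]{bur:int}, it integrates to a closed multiplicative 2-form on the source-simply connected groupoid of $J^kT^*M$. In the examples above with an integrable prolongation, this groupoid exists although a symplectic groupoid need not.
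\end{remark}

\appendix
\section{Spheres in the leaves of a foliation}\label{app:A}
Let $\F$ be a regular foliation of a manifold $X$. Fix a Riemannian metric, and let $\exp^\F$ be the exponential map of the leaves. A \emph{leafwise sphere} based at $x$ is a smooth map $\gamma\colon I^2\to X$, tangent to $\F$ and equal to $x$ near the boundary. We also regard it as a map on $S^2$ that is constant near the base point $*$.

\begin{lemma}\label{lem:countable}
There are countably many families of spheres $H^i$, over open sets $V_i\subset X$, with the following property. For every leafwise sphere $\gamma$, based at a point $y$, there is an index $i$ with $y\in V_i$ and $[\gamma]=[H^i(y)]$.
\end{lemma}
\begin{proof}
Give the set of leafwise spheres the uniform topology. It is a subspace of a separable metric space, and hence is Lindel\"of. It therefore suffices to find, for a given $\gamma$, one family $H$ that represents all leafwise spheres near $\gamma$.

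The Riemannian exponential map takes a neighborhood of the zero section of $\gamma^*(T\F^\perp)\to S^2$ to $X$, and it embeds each fiber as a transversal to $\F$. The pullback of $\F$ is a foliation complementary to the fibers, having the zero section as a leaf. This leaf is compact and simply connected. By Reeb stability, we obtain a disk $D$ and a smooth map
\[ e\colon S^2\times D\to X,\qquad e(\cdot,0)=\gamma,\]
such that each $e(\cdot,w)$ is a leafwise sphere and each $e(p,\cdot)$ is an embedded transversal. By the inverse function theorem and compactness, there is $\delta>0$ such that every $z$ at distance less than $\delta$ from $\gamma(p)$ is uniquely of the form
\[ z=\exp^\F_{e(p,w)}(Y),\]
with $w$ and $Y$ small. Here $w=w(p,z)$ and $Y$ depend smoothly on $(p,z)$.

Let $\gamma'$ be a leafwise sphere within distance $\delta$ of $\gamma$, based at $y$. Scaling $Y$ to zero gives a free homotopy, inside a leaf, from $\gamma'$ to the map $p\mapsto e(p,w(p,\gamma'(p)))$. This map is tangent to $\F$, while the disks $e(p,\cdot)$ are transversals. Hence $w(p,\gamma'(p))$ is constant, equal to $w(*,y)$. During the homotopy, the base point moves along a short leafwise geodesic $c_y$, which depends only on $y$.

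The spheres $e(\cdot,w)$ are all constant on a fixed disk about $*$. Define $H(y)$ by inserting $c_y$ radially into this disk, in the sphere $e(\cdot,w(*,y))$, using a parametrization that is constant near its ends. Then $H$ is a family of spheres, and $[\gamma']=[H(y)]$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $H$ be a family of spheres near $x$, and put $\gamma(p)=H_p(x)$. Suppose that $\gamma^*T\F$ is trivial as a bundle over $S^2$. Then there is a family of spheres $H'$ near $x$, with $[H'(y)]=[H(y)]$, such that every $H'_p$ is a local diffeomorphism at $x$.
\end{lemma}
\begin{proof}
Let $D_p\colon T_xX\to T_{\gamma(p)}X$ be the tangent map of $H_p$. In a foliation chart, the transverse coordinates of $H_p(y)$ are locally independent of $p$. Hence the subspace $D_p^{-1}(T\F)$ does not depend on $p$, and evaluation on the boundary shows that it equals $T_x\F$. Thus $D_p$ takes $T_x\F$ into $T_{\gamma(p)}\F$, and it induces an isomorphism of the normal spaces.

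Choose a trivialization $\chi_p\colon T_x\F\to T_{\gamma(p)}\F$ that is the identity for $p$ near $\p I^2$. Choose a smooth map $\ell$ from a ball $V$ around $x$ to $T_x\F$, with $\ell(x)=0$, whose differential at $x$ restricts to the identity on $T_x\F$. Identify $H^*T\F$ with $\gamma^*T\F\times V$, extending the given identification at $y=x$. For $y$ near $x$, put
\[ H'_p(y)=\exp^\F_{H_p(y)}\big((\chi_p-D_p)\,\ell(y)\big).\]
This is a family of spheres, and scaling the argument of $\exp^\F$ gives a leafwise homotopy to $H$ relative to the boundary. The tangent map of $H'_p$ at $x$ restricts to $\chi_p$ on $T_x\F$, and induces the same map of normal spaces as $D_p$. It is therefore invertible.
\end{proof}

\end{document}
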